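# Nonnegative invariant forms, depth of roots and Hilbert's theorem for reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every irreducible finite reflection group, the degrees in which all nonnegative invariant forms are sums of squares. The answer was known for the types $B_n$ and $D_n$ and for quartics of type $A_n$. We settle type $A_n$ in all higher degrees and the six exceptional groups in all degrees. Five nontrivial cases of equality appear: sextics for $F_4$, $E_6$ and $E_7$, octics for $H_3$, and decics for $E_8$. The main tool is a lower bound, in terms of the *depth* of roots, for the degree of a polynomial vanishing on an orbit.

## 1. Introduction

Hilbert proved that all nonnegative forms of a given degree are sums of squares only for binary forms, quadratic forms and ternary quartics [Hil88]. Choi and Lam asked how this list changes under symmetry [CL77]. For symmetric forms it does not change [GKR16]. For even symmetric forms, the invariants of $B_n$, it gains all quartics and Harris's ternary octics [Har99], and Goel, Kuhlmann and Reznick proved that it gains nothing else [GKR17].

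Debus and Riener studied the question for finite reflection groups and answered it for $D_n$ [DR23]. Debus, Goel, Kuhlmann and Riener began the classification for the essential representation of type $A_n$ by treating quartics [DGKR24]. To our knowledge, the higher degrees in type $A_n$ and the classification for the exceptional groups remained open.

We complete the classification for all irreducible groups. For the large groups we do not construct nonnegative forms. We perturb the average over an orbit to a functional that is nonnegative on squares, and show that no measure represents it. This requires control of the polynomials vanishing on the orbit, which we obtain from divided differences. No computer calculation is used.

### 1.1. Background and notation

Let $W$ be an irreducible finite reflection group acting on $V=\mathbb R^n$. By Hilbert's theorem we may assume $n\ge3$. Let $S$ be the unit sphere and $R_d$ the space of forms of degree $d$. We regard forms as functions on $S$, so that $R_{d-2}\subset R_d$, and a nonzero vector stands for its normalization.

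Let $\mathcal P_{2d}\supseteq\Sigma_{2d}$ be the cones of nonnegative forms and of sums of squares in $R_{2d}^W$. We omit the index when $d$ is clear. Even invariants are also invariant under $G=W\cup-W$, and we write $\mu_v$ for the average over the orbit $Gv$.

Types $B_n$ and $D_n$ enter only by citation. In the other types we index the basic invariants $I_j$ by their degrees, with $I_2=|x|^2$.

| $W$ | degrees | $W$ | degrees |
|---|---|---|---|
| $A_n$ | $2,3,\dots,n+1$ | $F_4$ | $2,6,8,12$ |
| $E_6$ | $2,5,6,8,9,12$ | $H_3$ | $2,6,10$ |
| $E_7$ | $2,6,8,10,12,14,18$ | $H_4$ | $2,12,20,30$ |
| $E_8$ | $2,8,12,14,18,20,24,30$ | | |

Let $e$ be the least even degree greater than $2$, and put $I=I_e$.

A *flat* is an intersection of mirrors. A *vertex* is a point of $S$ that spans a flat. It is a critical point of every invariant on $S$. A point $v$ is *regular* if its stabilizer $W_v$ is trivial. We use the following standard facts [Hum90, Sol63, Ste60].

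* Let $\mathcal J$ be the ideal generated by the $I_j$, and $\mathcal H$ a graded $W$-stable complement. Then $\mathbb R[V]=\mathbb R[V]^W\otimes\mathcal H$, and $\mathcal H$ restricts bijectively to the functions on any regular orbit. We may choose $\mathcal H$ so that the components of the gradients $\nabla I_j$ form a basis of its $V$-isotypic part.
* At a real or complex point $v$, the gradients span the fixed space of $W_v$. The $I_j$ separate complex orbits and are local analytic coordinates on $V/W_v$ at $v$.

**Definition 1.1.** Fix $d$. An *equation* of $v\in S$ is a form in $R_d$ that vanishes on $Wv$. If $I_j(v)=0$ for all odd $j\le d$, the *slice* through $v$ is
$$X_v=\{y\in S: I_j(y)=I_j(v)\text{ for all }j\le d\}.$$

### 1.2. Main results in detail

The classification is the union of Theorems 4.1 and 5.1.

**Theorem.** *Let $W$ be an irreducible finite reflection group of rank at least $3$, and let $d\ge1$. Then $\mathcal P_{2d}=\Sigma_{2d}$ exactly in the following cases.*

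| $W$ | $2d$ |
|---|---|
| $A_n$, $n\ge4$ even | $2$ |
| $A_n$, $n\ge5$ odd; $B_n$ and $D_n$, $n\ge4$ | $2,4$ |
| $A_3$, $B_3$, $H_3$ | $2,4,8$ |
| $F_4$, $E_6$, $E_7$ | $2,4,6$ |
| $E_8$ | $2,4,6,10$ |
| $H_4$ | $2,4,6,8,10$ |

In Section 2 we attach a number $m(v)$ to each point. Below degree $m(v)$ the only equations of $v$ come from invariants, and in degree $m(v)$ very few others occur (Theorem 2.2). Section 3 contains general criteria for $\mathcal P\ne\Sigma$. We apply them to the Weyl groups in Section 4 and to $H_3$ and $H_4$ in Section 5. For $F_4$, one explicit form covers all degrees from $14$ on (Proposition 4.4). The Appendix contains two calculations with root systems.

## 2. Depth of roots

In this section we bound the degree of the equations of an orbit from below. For Weyl groups, the leading forms of such equations are related to the cohomology of Springer fibers [Car86]. Our argument is elementary and also covers the noncrystallographic groups.

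**Definition 2.1.** The *depth* of a positive root $\beta$ is the least length of an element $w$ with $w\beta<0$ [BH93]. For $v\in V\otimes\mathbb C$, let $m(v)$ be the largest $m$ such that some point of $Wv$ is orthogonal to no root of depth less than $m$. For regular points $m(v)=\infty$.

The number $m(v)$ depends only on the conjugacy class of $W_v$, and it does not decrease when $W_v$ shrinks.

**Theorem 2.2.** *Let $m=m(v)$.*

1. *If a polynomial of degree less than $m$ vanishes on $Wv$, then its leading form lies in $\mathcal J$. In particular the gradients $\nabla I_j(v)$ with $j\le m$ are linearly independent.*
2. *Let $v$ be real and $m<\infty$. The elements of $\mathcal H$ of degree at most $m$ that vanish on $Wv$ form a module $K$ which embeds in $\mathcal H_m$. Each irreducible constituent of $K$ is $V$, the Galois conjugate of $V$ (in type $H$), or a two-dimensional module on which one class of reflections acts trivially (in type $F_4$).*

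### 2.1. Divided differences

*Proof of Theorem 2.2.* We may assume that $v$ is orthogonal to no root of depth less than $m$. For the simple roots $\alpha_i$ put $\partial_iF=(F-s_iF)/\alpha_i$. A form of degree $k$ lies in $\mathcal J$ if and only if all products of $k$ operators $\partial_i$ annihilate it [BGG73], [Hil82, Ch. IV].

Let $\deg F\le k<m$, and evaluate the constant $\partial_{i_1}\cdots\partial_{i_k}F$ at $v$. The result is a linear combination of values $F(uv)$ with $\ell(u)\le k$. The only divisions are by numbers $\alpha_i(uv)$ with $\ell(u)<k$. These are nonzero, because $\pm u^{-1}\alpha_i$ has depth at most $k$. Hence
$$F(uv)=0\text{ for all }\ell(u)\le k\quad\Longrightarrow\quad\text{the degree }k\text{ part of }F\text{ lies in }\mathcal J.\tag{2.1}$$
This proves (1), and shows that $K$ embeds in $\mathcal H_m$.

Suppose that $F\in K$ is alternating under a subgroup $\langle s_i,s_j\rangle$ of order $2l$. Write $F=\Delta F_1$, where $\Delta$ is the product of the $l$ positive roots of this subgroup. These roots have depth at most $l-1$, so $\Delta(uv)\ne0$ for $\ell(u)\le m-l$. Applying (2.1) to $F_1$ shows that the degree $m$ part of $F$ lies in $\mathcal J$. Thus $F=0$.

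So a constituent $U$ of $K$ contains no sign representation of any $\langle s_i,s_j\rangle$. It is also nontrivial. Let $U_i$ be the $(-1)$-eigenspace of $s_i$. If $s_i$ and $s_j$ commute, then $U_i\perp U_j$. If $s_is_j$ has order $3$, then the orthogonal projection $U_i\to U_j$ is one half of a surjective isometry.

The Coxeter diagram is a tree with at most one other bond. For that bond the singular values of the projection are $\cos\frac\pi5$ or $\cos\frac{2\pi}5$ in type $H$, and $\cos\frac\pi4$ or $0$ in type $F_4$. Take a nonzero vector in some $U_i$, a singular vector for this bond if there is one, and project it along the tree. The resulting vectors span a submodule, and their Gram matrix identifies it as one of those listed. ∎

### 2.2. Consequences for slices

**Corollary 2.3.** *Suppose that $X_v$ is defined and $d\le m(v)$.*

1. *The slice $X_v$ contains regular points.*
2. *If $d<m(v)$, or if $(W,d)$ is $(F_4,6)$ or $(H_4,14)$, then every equation of $v$ vanishes on $X_v$.*
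3. *In type $E$, every equation of $v$ agrees on $X_v$ with a sum of components of vector fields $\sum\lambda_j\nabla I_j$ that vanish at $v$. Here $j\le d+1$ and $j\not\equiv d\pmod 2$.*

*Proof.* The gradients of the invariants defining $X_v$ are independent at $v$ and orthogonal to the roots of $W_v$. So $X_v$ is smooth at $v$ and transverse to each mirror through $v$. This gives (1).

On $X_v$, every form in $R_d$ agrees with an element of $\mathcal H$ of degree at most $d$ and of the same parity as $d$. Now apply Theorem 2.2. In types $F_4$ and $H_4$, the module $V$ and its conjugate occur only in odd degrees. The two-dimensional modules of $F_4$ in question occur in $\mathcal H$ only in degrees $4$ and $8$. ∎

In type $E$, let $V_k$ be the orthogonal complement of the roots of height $k$. The following lemma is proved in Appendix A.1.

**Lemma 2.4.** *In type $E$, the dimension of $V_k$ is the number of degrees $\le k$, and its generic points have $m\ge k$. In $E_7$, a generic point of $V_7$ has stabilizer $A_2+3A_1$. Moreover:*

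| $W$ | $W_v$ | lower bound for $m(v)$ |
|---|---|---|
| $E_6$ | $2A_2+A_1$; $3A_1$; $2A_1$ | $4$; $7$; $8$ |
| $E_7$ | $A_2+2A_1$, or $jA_1$ for any $j$ | $8$ |
| $E_8$ | rank at most $2$ | $14$ |
| $F_4$ | $2A_1$ | $6$ |
| $H_4$ | $2A_1$ | $14$ |

## 3. Obstructions to sums of squares

We now collect criteria for $\mathcal P\neq\Sigma$. Most of them use combinations of point evaluations with one negative weight, as in [Ble12].

### 3.1. Dual cones

Call a finite real combination $L=\sum c_i\mu_{v_i}$ *positive* if $L(F^2)\ge0$ for all $F\in R_d$. For an irreducible $G$-module $U$, let $M_U$ be the space of *covariants*, that is, equivariant maps $V\to U$ that are homogeneous of degree $d$. All such $U$ are absolutely irreducible. So $L$ is positive if and only if $L(|H|^2)\ge0$ for all $U$ and all $H\in M_U$ [GP04].

If $\mathcal P=\Sigma$, then by duality every positive $L$ agrees on $R_{2d}$ with a nonnegative measure on $S$. This *representing measure* is supported on the zero set of every nonnegative form annihilated by $L$. In particular it is supported on a slice if all the $v_i$ lie in that slice.

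**Proposition 3.1.** *Suppose that every equation of $v$ vanishes on $X_v$. If some $f\in R_{2d}^W$ is nonconstant on $X_v$ and attains its minimum over $X_v$ at $v$, then $\mathcal P\ne\Sigma$.*

*Proof.* Choose $y\in X_v$ with $f(y)>f(v)$. For small $\varepsilon>0$ the functional $\mu_v-\varepsilon\mu_y$ is positive. It is negative on $f-f(v)$, so no measure on $X_v$ represents it. ∎

The next lemma is the degree jumping principle of [GKR17] in our setting.

**Lemma 3.2.** *Let $k=5,6,8,6$ for $W=E_6,E_7,E_8,H_3$ respectively. If $\mathcal P_{2d}\ne\Sigma_{2d}$, then $\mathcal P_{2d+2k}\ne\Sigma_{2d+2k}$.*

*Proof.* Let $q$ be an invariant form of degree $k$ that changes sign. The product of its distinct indefinite irreducible factors is invariant or alternating. Its degree is less than the number of mirrors, so it is invariant. It changes sign, so it has degree $k$ and is proportional to $q$. Hence $q$ divides each $F_i$ in any representation $q^2f=\sum F_i^2$. ∎

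### 3.2. Functionals supported on three orbits

For even symmetric sextics [CLR87] and for symmetric quartic functions [ABDR24, §3.3], a parameter that is discrete for nonnegative forms becomes continuous for sums of squares. We use the same mechanism with the critical values of $I$ on $S$, which form a finite set.

In this subsection $\rho,v,p\in S$ are points such that $c=I(v)$ lies strictly between $I(\rho)$ and $I(p)$. Let $K_\rho$ be the space of $G_\rho$-invariant equations of $v$.

**Proposition 3.3.** *Let $d=e-1$ and $U=V$. Alternatively, in type $E$, let $d=e-2$ and let $U$ be the irreducible module of traceless symmetric matrices. If $U^{G_v}$ and $U^{G_\rho}$ are lines and $\dim K_\rho\le1$, then $\mathcal P\ne\Sigma$.*

*Proof.* In the first case put $H_1=x$ and $H_2=\nabla I$. In the second, take the traceless parts of $xx^\top$ and of the Hessian of $I$, whose trace is constant on $S$. By Euler's identity, every zero of $H_2-\lambda H_1$ on $S$ is a critical point of $I$. The value of $I$ there is a nonconstant affine function of $\lambda$.

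We have
$$K_\rho=\bigoplus_{U'}U'^{\,G_\rho}\otimes\{H\in M_{U'}:H(v)=0\},$$
and the summand for $U$ is nonzero. So $H_1,H_2$ is a basis of $M_U$. On every other $M_{U'}$, either $\mu_v$ is positive definite or $\mu_\rho$ vanishes.

Let $L=\mu_v+\varepsilon\mu_p-\eta\mu_\rho$. On $M_U$ the forms $\mu_v$ and $\mu_\rho$ have rank one and different kernels. So for small $\varepsilon>0$ there is an $\eta\ge0$, tending to $0$ with $\varepsilon$, such that $L$ is positive and annihilates some $|H_2-\lambda H_1|^2$.

If $L$ had a representing measure, then $L(I)/L(1)$ would be a critical value. This number tends to $c$, and it differs from $c$ because $I(p)-c$ and $I(\rho)-c$ have opposite signs. This contradicts finiteness. ∎

**Proposition 3.4.** *Let $d\ge e$, and let $\rho,v,p$ be critical points of $I$. Suppose that every $F\in K_\rho$ agrees on the three orbits with $(I-c)q$ for a polynomial $q$ of degree less than $e/2$. Then $\mathcal P\ne\Sigma$.*

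*Proof.* Put $a=|I(p)-c|$ and $b=|I(\rho)-c|$. For $0<\delta<1$ let
$$L=\mu_v+\varepsilon L',\qquad L'=a^{-2}\mu_p-(1-\delta)b^{-2}\mu_\rho.$$
It suffices to check positivity on $G_\rho$-invariant forms, since the isotypic components without $G_\rho$-fixed vectors vanish on $G\rho$.

For $F\in K_\rho$, the polynomial $q^2$ has the same mean on all orbits. So $L'(F^2)=\delta\mu_p(q^2)$, which is positive unless $F$ vanishes on all three orbits. Hence $L$ is positive for small $\varepsilon>0$.

The functional $L$ annihilates the nonnegative form $|\nabla I|^2-e^2I^2$. So a representing measure is supported on the critical points of $I$. There $|I-c|\le C(I-c)^2$ with a constant $C$ independent of $\delta$. But $|L(I-c)|\ge\varepsilon/a$ and $L((I-c)^2)=\varepsilon\delta$. This is impossible for small $\delta$. ∎

### 3.3. Rescaling at a vertex

Near a vertex $v$ we use the affine chart $v+\xi$, with $\xi\in v^\perp$.

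**Proposition 3.5.** *Let $h\ge0$ be an invariant form of even degree at most $d$ whose zero set on $S$ is $Gv$. Assume one of the following:*

* *(a) $W_v$ has type $A_r$ with $r\ge3$, the Hessian of $h$ at $v$ is nonzero, and $k=2$;*
* *(b) $W_v$ is dihedral of order $10$, $h(v+\xi)=O(|\xi|^4)$, and $k=3$.*

*If every $W_v$-invariant polynomial of degree at most $2k$ is the $2k$-jet of a form in $R_{2d}^W$, then $\mathcal P\ne\Sigma$.*

*Proof.* We first construct a $W_v$-invariant polynomial $g$ of degree $2k$ with $g\ge c_0(1+|\xi|^{2k})$, $c_0>0$, that is not a sum of squares. In case (a), no $g+C(|\xi|^2-1)^2$ will be a sum of squares either.

(a) Use $N=r+1$ coordinates with sum zero, and let $p_j$ be their power sums. Let $s_0$ be the value of $p_3$ at the unit vector in the direction $(r,-1,\dots,-1)$. For $|s|<s_0$, define an invariant functional on the polynomials of degree at most $4$ on the unit sphere by
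$$L(1)=1,\qquad L(p_3)=s,\qquad L(p_4)=s^2+1/N.$$
The nonconstant constituents of the quadratic polynomials are spanned by the $\xi_i$, by the $\xi_i^2-1/N$, and by the products $(\xi_i-\xi_j)(\xi_l-\xi_m)$ with distinct indices. The first two give the Gram matrix $\left(\begin{smallmatrix}1&s\\s&s^2\end{smallmatrix}\right)$. The last gives a positive multiple of $s_0^2-s^2$. So $L$ is nonnegative on squares.

A representing measure would be supported on points with $\xi_i^2-s\xi_i=1/N$ for all $i$. Such points have two distinct coordinates and satisfy $p_3=s$, so they exist for only finitely many $s$. For any other $s$ there is an invariant $g_0$ of degree at most $4$, positive on the sphere, with $L(g_0)<0$. Take $g=g_0+C_0(|\xi|^2-1)^2$ with $C_0$ large.

(b) Identify $v^\perp$ with $\mathbb C$. Let $a(s)$ be the cubic that agrees with $s^{5/2}$ to first order at $s=1$ and $s=4$. The fourth derivative of $s^{5/2}$ is negative, so $a(|\xi|^2)-\operatorname{Re}\xi^5\ge0$. This sextic vanishes at the fifth roots of unity and at their doubles.

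No nonzero cubic vanishes at these ten points. Indeed, each character of the rotation group occurs in exactly two monomials in $\xi,\bar\xi$ of degree at most $3$, and these have different degrees. So the sextic is not a sum of squares. Add a small multiple of $1+|\xi|^6$ to get $g$.

Now lift the homogeneous parts of $g$ to forms in $R_{2d}^W$. This gives forms $f_\varepsilon$, polynomial in $\varepsilon$, with $2k$-jet $\varepsilon^{2k}g(\xi/\varepsilon)$. They are nonnegative on a fixed neighborhood of $Gv$. In case (a), scale $h$ so that $h=|\xi|^2+O(|\xi|^3)$ and put $q_\varepsilon=(h-\varepsilon^2)^2$. In case (b), put $q_\varepsilon=h^2$.

For a large fixed $C$ and all small $\varepsilon$, the form $f_\varepsilon+Cq_\varepsilon$ is nonnegative. The polynomials $\varepsilon^{-2k}(f_\varepsilon+Cq_\varepsilon)(v+\varepsilon\xi)$ converge to $g+C(|\xi|^2-1)^2$ in case (a), and to $g$ in case (b). Sums of squares of bounded degree form a closed cone, so $f_\varepsilon+Cq_\varepsilon\notin\Sigma$ for small $\varepsilon$. ∎

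If $h$ has degree $e$, the condition on the Hessian in (a) is automatic. On $S$ such an $h$ is a constant plus a nonzero spherical harmonic, so its Laplacian at a minimum is positive.

## 4. The Weyl groups

This section contains the crystallographic part of the classification. We treat the degrees in increasing order and assemble the proof at the end.

**Theorem 4.1.** *For an irreducible Weyl group of rank at least $3$ and $2d\ge4$, we have $\mathcal P_{2d}=\Sigma_{2d}$ exactly in the following cases:*

* *$2d=4$ and $W$ is not $A_n$ with $n$ even;*
* *$2d=6$ and $W=F_4,E_6,E_7,E_8$;*
* *$2d=8$ and $W=A_3,B_3$;*
* *$2d=10$ and $W=E_8$.*

### 4.1. Coordinates and the equality cases

In type $E$ we use Bourbaki's numbering and roots of squared length $2$, and we take $I=\sum_{\alpha>0}\langle\alpha,x\rangle^e$. The table lists, for some fundamental weights $\omega$, the numbers of roots with $\langle\alpha,\omega\rangle=1,2,\dots$ and the value of $I$ at $\omega/|\omega|$. The last weight for each group is a root.

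| $W$ | $\omega$ | numbers of roots | $I$ |
|---|---|---|---|
| $E_6$ | $\omega_1$ | $16$ | $27/4$ |
| | $\omega_4$ | $18,9,2$ | $19/2$ |
| | $\omega_2$ | $20,1$ | $21/2$ |
| $E_7$ | $\omega_7$ | $27$ | $8$ |
| | $\omega_4$ | $24,18,8,3$ | $67/6$ |
| | $\omega_2$ | $35,7$ | $552/49$ |
| | $\omega_1$ | $32,1$ | $12$ |
| $E_8$ | $\omega_1$ | $64,14$ | $57/4$ |
| | $\omega_2$ | $56,28,8$ | $933/64$ |
| | $\omega_4$ | $30,30,20,15,6,5$ | $2197/150$ |
| | $\omega_8$ | $56,1$ | $39/2$ |

The group $F_4$ is generated by the signed permutations and the reflection along $(1,1,1,1)$. Let $\sigma_k$ be the elementary symmetric polynomials in $x_1^2,\dots,x_4^2$, and put
$$Q_0=4\sigma_2-\sigma_1^2,\qquad Q_{1,2}=-\tfrac12Q_0\pm12x_1x_2x_3x_4.$$
The group permutes $Q_0,Q_1,Q_2$, and we take
$$I=48\sigma_3-2\sigma_1Q_0,\qquad I_8=Q_0^2+192\sigma_4.\tag{4.1}$$
At the vertices $(1,1,0,0)$, $(2,1,1,0)$ and $(1,0,0,0)$, the values of $I$ on $S$ are $0$, $8/9$ and $2$.

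**Proposition 4.2.** *We have $\mathcal P=\Sigma$ for $(W,d)=(F_4,3)$, $(E_6,3)$, $(E_7,3)$ and $(E_8,5)$. We have $\mathcal P\ne\Sigma$ for $(E_8,4)$.*

*Proof.* In these cases all invariants of degree $2d$ are affine functions of $I$. So $\mathcal P$ is generated by $I-\min I$ and $\max I-I$. If $v$ has a nonzero equation $F$, then the average of $F^2$ spans one of these two rays and vanishes at $v$. For equality it therefore suffices to find two points with nonzero equations and different values of $I$.

Up to sign, we have two such orbits with $12$ and $12$ points for $F_4$, with $27$ and $36$ points for $E_6$, and with $28$ and $63$ points for $E_7$. They have equations because $\dim R_3=20$, $56$ and $84$ respectively. For $E_8$, the $120$ pairs of roots lie on a quintic. Also, for a root $\alpha$ and $t=\langle\alpha,x\rangle$, the odd quintic $t(t^2-1)(t^2-4)$ vanishes on $W\omega_1$.

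In particular $I-57/4\ge0$ for $E_8$. If this were a sum of squares of quartics, some quartic equation of $\omega_1$ would be nonzero at $\alpha$. Its average over $W_\alpha=E_7$ would be a nonzero polynomial of degree at most $2$ in $t^2$. But $t^2$ takes three values on $W\omega_1$. ∎

### 4.2. The first degrees of strict inclusion

**Proposition 4.3.** *We have $\mathcal P\ne\Sigma$ for $A_n$ with $n\ge4$ and $d\ge3$, for $F_4$ and $E_6$ with $d=4,5$, for $E_7$ with $4\le d\le6$, and for $E_8$ with $6\le d\le9$.*

*Proof.* Most cases follow from Subsection 3.2 with the points below. Put $t=\langle\rho,x\rangle$. The $G_\rho$-invariant forms are the polynomials in $t$ and the invariants of $G_\rho$ on $\rho^\perp$. If $\rho$ is a root, the latter are the even invariants of $W_\rho$. This gives the dimension $D$ of $R_d^{G_\rho}$. The last column is the rank of $t^d,t^{d-2},\dots$ on $Gv$, which is determined by the values of $t$.

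| $W$ | $d$ | $\rho$ | $v$ | $p$ | $D$ | rank |
|---|---|---|---|---|---|---|
| $A_n$ | 3 | $(1,-1,0,\dots)$ | $(1,1,-1,-1,0,\dots)$ | $(2,2,2,-3,-3,0,\dots)$ | 3 | 2 |
| $F_4$ | 5 | $(1,1,0,0)$ | $(2,1,1,0)$ | $(1,0,0,0)$ | 4 | 3 |
| $E_6$ | 5 | $\omega_2$ | $\omega_4$ | $\omega_1$ | 4 | 3 |
| $E_7$ | 4 | $\omega_7$ | $\omega_2$ | $\omega_1$ | 3 | 2 |
| $E_7$ | 5 | $\omega_1$ | $\omega_4$ | $\omega_7$ | 4 | 3 |
| $E_8$ | 6 | $\omega_8$ | $\omega_2$ | $\omega_1$ | 5 | 4 |
| $E_8$ | 7 | $\omega_8$ | $\omega_4$ | $\omega_1$ | 5 | 4 |
| $E_7$ | 6 | $\omega_7$ | $\omega_4$ | $\omega_1$ | 6 | 4 |
| $E_8$ | 8, 9 | $\omega_8$ | $\omega_4$ | $\omega_1$ | 8 | 5 |

For $\rho=\omega_7$, the values of $|t|$ are $\frac12,\frac32$ on $W\omega_2$ and $0,1,2,3$ on $W\omega_4$.

In the first seven rows $\dim K_\rho\le1$, and Proposition 3.3 applies. In the two rows with $d=e-2$, the stabilizers act irreducibly on $v^\perp$ and $\rho^\perp$, so the fixed spaces in $U$ are lines.

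For the last two rows put $Y=\nabla I-ecx$. At critical points $Y=e(I-c)x$. The space $K_\rho$ contains the independent forms
$$I-c,\ \ t\langle\rho,Y\rangle\quad(d=e),\qquad\quad t(I-c),\ \ \langle\rho,Y\rangle,\ \ t^2\langle\rho,Y\rangle\quad(d=9).$$
By the table they span $K_\rho$ for $(E_7,6)$ and $(E_8,9)$.

For $(E_8,8)$ we need one more independent function on $Gv$. The second derivative of $I$ in the direction $\rho$ is one, because it is not constant where $t=0$. Indeed, for $\beta=\alpha_2$ and $\beta=\alpha_1$ the sum $\sum_{\alpha>0}\langle\alpha,\omega_4\rangle^6\langle\alpha,\beta\rangle^2$ equals
$$30+20\cdot3^6+6\cdot5^6=108360\quad\text{and}\quad20+20\cdot2^6+10\cdot4^6+4\cdot5^6=104760.$$
So Proposition 3.4 applies in all three cases.

*The case $(F_4,4)$.* The invariants of degrees $8$ and $10$ agree on $S$, so this follows from $(F_4,5)$.

*The case $(E_6,4)$.* Let $w_0$ be the longest element and $\iota=-w_0$. The flat $T$ spanned by $\rho=\omega_2$ and $v=\omega_4$ is fixed by $\iota$. So $I_5$ vanishes on $T$. Its gradient is tangent to $T$ and therefore vanishes there too. The flat $T$ contains a root system $A_2$, and on its unit circle $I=10+\frac12\cos6\theta$.

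Suppose that $\nabla I_5(y)=0$ with $y\in S$. Then $\langle\nabla I_5,\nabla I_j\rangle(y)=0$ for $j=2,5,6,9$. By Lemma A.1 these equations determine $I_5,I_8,I_9,I_{12}$ from $I_6$. Since $I_6$ takes every value on the complex unit circle of $T$, the point $y$ is conjugate to a point of $T\otimes\mathbb C$, and hence of $T$. Therefore $I(y)\ge I(v)$.

We have $m(v)\ge4$. By Corollary 2.3 the equations of $v$ are spanned by the components of $\nabla I_5$. So $L=\mu_v-\varepsilon\mu_\rho$ is positive for small $\varepsilon>0$. It annihilates $|\nabla I_5|^2$ and is negative on $I-I(v)$. Hence it has no representing measure.

*Type $A_n$ with $d\ge4$.* We apply Proposition 3.5(a) at the unit vector $v=(b,a,\dots,a)$. Let $h$ be the sum of all $(x_i-x_j)^2(x_k-x_l)^2$ with distinct indices.

Let $u_j$ be the power sums of $\xi$, and $\mathfrak m$ the ideal of $W_v$-invariant power series vanishing at $v$. If $\varphi'(s)=(s-a)^{j-1}(s-b)$ with $j\ge2$, then on $S$
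$$\sum_i\varphi(x_i)\equiv\text{const}+\frac{a-b}{j}u_j+\frac1{j+1}u_{j+1}\pmod{\mathfrak m^2}.$$
So the power sums $p_3,p_4,p_5$ of $x$ yield $u_2,u_3,u_4$ modulo constants, $\mathfrak m^2$ and terms of order at least $5$. As $p_3(v)\ne0$, the same holds for the even invariants $p_3^2$, $p_4$ and $p_3p_5$. The remaining jet $u_2^2$ comes from $h^2$. ∎

### 4.3. An explicit form for $F_4$

**Proposition 4.4.** *The $F_4$-invariant form*
$$f=I\sum_jQ_j^2-6\sigma_1\sum_jQ_j^3$$
*of degree $14$ is nonnegative, and $\sigma_1^kf$ is not a sum of squares for any $k\ge0$.*

*Proof.* An even symmetric sextic is nonnegative if it is nonnegative at the points $(1,\dots,1,0,\dots,0)$ [CLR87, Theorem 3.7]. The values of $I-3\sigma_1Q_0$ at these four points are $5,0,3,32$. By invariance, $I\ge3\sigma_1M$ with $M=\max_jQ_j$.

Since $\sum Q_j=0$, the difference $\frac12M\sum Q_j^2-\sum Q_j^3$ equals $M$ times the squared difference of the other two $Q_j$. Hence $f\ge(I-3\sigma_1M)\sum Q_j^2\ge0$.

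Substitute $x=(1+a,\,1-a,\,b+c,\,b-c)$. Put $s=a^2+b^2+c^2$ and $(A_0,A_1,A_2)=(3a^2-s,\,3c^2-s,\,3b^2-s)$. The lowest terms of $I$ and $Q_j$ are $64s$ and $-8A_j$. So the lowest term of $\sigma_1^kf$ is a positive multiple of
$$g=2s\sum A_j^2+3\sum A_j^3.$$
It suffices to show that $g$ is not a sum of squares. It vanishes at $(1,\pm1,\pm1)$. A cubic $F$ vanishing at these four points satisfies
$$2F(1,0,0)=\sum_\pm\big(F(1,\pm1,0)+F(1,0,\pm1)\big).$$
By the Cauchy–Schwarz inequality, a sum of squares representation would give $g(1,0,0)\le4g(1,1,0)$. But $g(1,0,0)=30$ and $g(1,1,0)=6$. ∎

### 4.4. Slices in higher degrees

Let $\Pi$ be the plane $x_1=x_2$, $x_4=0$ in the representation of $F_4$. We also regard $\Pi$ as a plane for $E_6$, by identifying the fixed space of $\iota$ with that representation. The roots fixed by $\iota$ become the long roots. The other roots form orthogonal pairs, which project to the short roots. The odd invariants vanish on the fixed space, and the even ones restrict to basic invariants of $F_4$.

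A generic point of $\Pi$ has stabilizer $2A_1$ in $F_4$ and $3A_1$ in $E_6$. In both cases the gradients of even invariants at points of $\Pi$ lie in $\Pi$.

**Proposition 4.5.** *We have $\mathcal P\ne\Sigma$ for $(W,d)=(F_4,6)$, $(E_6,6)$ and $(E_8,10)$.*

*Proof.* Let $v$ be generic in $\Pi$, or in the plane $V_{11}$ for $E_8$. By Corollary 2.3 all equations of $v$ vanish on $X_v$. The gradients of $I_2$ and $I$ at $v$ span the plane. So some field $Y=\nabla I_{d+2}-\lambda\nabla I-\lambda'\nabla I_2$ vanishes at $v$.

The even invariant $|Y|^2$ has degree $2d+2$. On $X_v$ it is an affine function of $I_8,I_{12}$ for $F_4$ and $E_6$, and of $I_{12},I_{14},I_{18},I_{20}$ for $E_8$. So it agrees there with an invariant of degree $2d$. It is positive at the regular points of $X_v$, and Proposition 3.1 applies. ∎

The next proof uses the Gram matrix of gradients of Procesi and Schwarz [PS85].

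**Proposition 4.6.** *We have $\mathcal P\ne\Sigma$ for $(W,d)=(E_6,7)$, $(E_7,7)$, $(E_7,9)$, $(E_8,11)$ and $(E_8,13)$.*

*Proof.* Let $v$ be generic in $V_d$, or in $\Pi$ for $E_6$. Put $J=I_{d+1}$ and $X=X_v$, and let $i,j$ range over the even degrees $\le d$. The $\nabla I_j(v)$ form a basis of $V_d$, respectively of $\Pi$. So some field $Y=\nabla J-\sum\lambda_j\nabla I_j$ vanishes at $v$.

Consider the affine space of functionals $L$ on $R_{2d}^W|_X$ with $L(1)=1$. By Corollary 2.3, $\mu_v$ is positive definite on every isotypic component of $R_d|_X$ except that of $V$. So for $L$ near $\mu_v$, positivity is equivalent to the nonnegativity of the Schur complement
$$s(L)=L(|Y|^2)-b^\top A^{-1}b,\qquad A_{ij}=L\langle\nabla I_i,\nabla I_j\rangle,\quad b_j=L\langle Y,\nabla I_j\rangle.$$
Since $X$ contains regular points, $\{s=0\}$ is a smooth hypersurface near $\mu_v$. Its tangent hyperplane at $\mu_v$ is $\{L(|Y|^2)=0\}$.

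Suppose that $\mathcal P=\Sigma$ and $s(L)=0$. A representing measure of $L$ is then supported on the zeros in $X$ of some field $\nabla J-\sum\lambda_j'\nabla I_j$. By Euler's identity $J$ is constant on this set. So $L(J)$ is a critical value of $J$ on $X$ in the sense of Lagrange. There are finitely many such values, because $J$ is constant along semialgebraic paths of critical points. Hence $L(J)=J(v)$ when $L$ is near $\mu_v$.

Thus $\{s=0\}$ coincides locally with the hyperplane $\{L(J)=J(v)\}$. On this hyperplane $L(|Y|^2)=0$, and therefore $b=0$. So $|Y|^2$ and all $\langle Y,\nabla I_j\rangle$ are multiples of $J-J(v)$ on $X$.

By Lemma A.1, one of these functions involves a basic invariant of degree greater than $d+1$ with a nonzero constant coefficient. In the five cases it is $I_{12}$, $I_{12}$, $I_{18}$, $I_{18}$ and $I_{24}$. This is a contradiction, because the basic invariants of degree greater than $d$ are coordinates on $X$ near a regular point. ∎

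**Proposition 4.7.** *We have $\mathcal P\ne\Sigma$ for $E_6$ and $E_7$ with $d=8$.*

*Proof.* Take $v$ and $Y=\nabla I_8-\lambda\nabla I_6-\lambda'\nabla I_2$ as in the case $d=7$. Let $\Theta=|Y|^2+(I_6-I_6(v))^2$, and add $I_5^2$ in type $E_6$.

**Claim 1:** *For every invariant open neighborhood $N$ of $Gv$, some $f\in R_{16}^W$ is smaller at $v$ than anywhere outside $N$.*

On the zero set of $\Theta$ we have $\langle Y,\nabla I_j\rangle=0$ for all $j$, and $j=2$ fixes $I_8$. We now use Lemma A.1. For $E_6$, the equations with $j=6,12$ fix $I_{12}$ and $I_9^2$. As $I_9(v)=0$, the zero set is $Gv$.

For $E_7$, the equations with $j=6,8,12$ make $I_{12},I_{14},I_{18}$ affine functions of $I_{10}$. The one with $j=14$ is then a quadratic equation for $I_{10}$. So the zero set consists of at most two orbits, and $I_{10}$ separates them. Take $f=\Theta$ for $E_6$, and $f=\Theta\pm\delta I_{10}$ with $\delta$ small for $E_7$.

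**Claim 2:** *For small $N$ there are regular points $v'$ arbitrarily close to $v$ such that, for each $y\in X_{v'}\cap N$, all equations of $y$ vanish on $X_{v'}$.*

For $E_7$, choose $v'$ so that $(I_6,I_8)(v')$ is not on the image of the circle $V_7\cap S$. Then $W_y$ is conjugate to a proper parabolic subgroup of $A_2+3A_1$, so $m(y)\ge8$. There are no odd degrees, and Corollary 2.3(3) gives the claim.

For $E_6$, let $u_0,u_1,u_2$ be the squares of the three positive roots of $W_v$, where $\iota$ exchanges $u_1$ and $u_2$. Near $v$, the quotient of $S\cap\{I_5=0\}$ has coordinates $(I_6,u_0,u_1,u_2)$, and also coordinates $(I_6,I_8,I_9,I_{12})$. By the symmetry $\iota$,
$$I_9=(u_1-u_2)\cdot\text{unit},\qquad I_8=\varphi(I_6)+c_0u_0+c_1(u_1+u_2)+o(u_0+u_1+u_2).$$

We can choose $v$ so that $c_0c_1<0$. It suffices to check this with the invariants (4.1) of $F_4$. At a point of $S$ with $(x_i^2)=(a,a,b,0)$,
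$$d(I_8-bI)=48\big(ab\,d\sigma_2-b\,d\sigma_3+4\,d\sigma_4\big).$$
This vanishes along $\Pi$. The displacements $(\delta,-\delta,0,0)$ and $(0,0,-\varepsilon,\varepsilon)$ of the $x_i^2$ give the leading changes $48b(b-a)\delta^2$ and $48ab(4a-b)\varepsilon$. These have opposite signs for $0<b<a$.

Now choose $v'$ with $I_5(v')=0$ at which $I_8-\varphi(I_6)$ has the sign of $c_1$. At a point $y\in X_{v'}$ near $v$, one of $u_1,u_2$ is then positive. Thus $m(y)\ge8$, and $\nabla I_5(y),\nabla I_9(y)$ are independent by the formula for $I_9$. Again Corollary 2.3(3) gives the claim.

To finish, perturb $f$ slightly so that it is nonconstant on $X_{v'}$. If $v'$ is close to $v$, then $f$ attains its minimum over $X_{v'}$ in $N$. Proposition 3.1 applies at a minimizer. ∎

*Proof of Theorem 4.1.* For $B_n$ and $D_n$ the statement is proved in [GKR17] and [DR23]. The groups $A_3$ and $B_3$ have the same even invariants. Quartics of type $A_n$ are treated in [DGKR24], and the higher degrees in Proposition 4.3.

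For the exceptional groups, equality is trivial when $2d<e$. The other equality cases are in Proposition 4.2. Propositions 4.2–4.7 give strict inclusion for

* $F_4$ with $d\ge4$,
* $E_6$ with $4\le d\le8$,
* $E_7$ with $4\le d\le9$,
* $E_8$ with $d=4,6,7,\dots,11,13$.

Lemma 3.2 gives all remaining degrees. ∎

## 5. The noncrystallographic groups

For $H_3$ we work on a mirror. For $H_4$ we use that the roots form the binary icosahedral group.

**Theorem 5.1.** *For $H_3$ we have $\mathcal P_{2d}=\Sigma_{2d}$ if and only if $2d\in\{2,4,8\}$. For $H_4$ we have $\mathcal P_{2d}=\Sigma_{2d}$ if and only if $2d\le10$.*

The cases $2d<e$ are trivial. We prove the others in the next two subsections.

### 5.1. The group $H_3$

Let $v_5$ and $v_3$ be vertices on a fivefold and a threefold axis. On a mirror circle, an invariant of degree $2k$ is a polynomial of degree at most $k$ in $\sin^2\theta$, where $\theta$ is measured from a twofold axis. Let $t$ be the affine function of $\sin^2\theta$ with $t(v_5)=0$ and $t(v_3)=1$. Its range is $[t_-,t_+]$, where $t_\pm=(3\pm3\sqrt5)/8$.

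Both $v_5$ and $v_3$ are critical points of all invariants, and $W_{v_5}$ has no cubic invariant on $v_5^\perp$. So we can normalize the basic invariants $I$ and $J$ of degrees $6$ and $10$ such that on the mirror
$$I=3t^2-2t^3,\qquad J=5t^4-4t^5.$$
A polynomial in $I,J$ that is affine in $J$ is nonnegative on $S$ as soon as it is nonnegative on the mirrors. This holds because $I,J$ are coordinates at regular points (compare [AV16]). In particular $0\le I\le1$.

*The cases $d=3,4,9$.* The form $1-I$ vanishes at the ten pairs of points of $Wv_3$. With $\tau$ the golden ratio, these are $(\pm1,\pm1,\pm1)$ and the cyclic shifts of $(0,\pm\tau^{-1},\pm\tau)$. Decompose the cubics under sign changes. The rows $(1,1,1)$, $(\tau^{-2},\tau^2,0)$, $(\tau^2,0,\tau^{-2})$ have determinant $-6$, so no nonzero cubic vanishes on $Wv_3$. Thus $1-I\notin\Sigma_6$, in agreement with the results of [CLR80] on sextics with ten zeros. Lemma 3.2 gives $d=9$.

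For $d=4$, the $6$ pairs in $Wv_5$ and the $10$ pairs in $Wv_3$ lie on quartics. So $\mathcal P=\Sigma$ as in Proposition 4.2.

*The cases $d\ge10$.* Apply Proposition 3.5(b) at $v_5$ with $h=J$. The jets of $1,I,J,I^2,I^3$ span all invariant $6$-jets.

For $5\le d\le8$ we use the degrees, up to $8$, in which the nontrivial modules occur in $\mathcal H$. The modules are named by their dimensions.

| | $3$ | $3'$ | $4$ | $5$ |
|---|---|---|---|---|
| odd degrees | $1,5$ | $3,5,7$ | $3,7$ | $5,7$ |
| even degrees | $6$ | $8$ | $4,6,8$ | $2,4,6,8$ |

For a given module, write $F_k$ for the corresponding covariant of degree $k$. A form vanishing on all $15$ mirrors has degree at least $15$. Applied to exterior products, this gives the following.

(∗) *Homogeneous covariants that are independent at regular points, and whose degrees sum to less than $15$, are independent at all but finitely many points of a mirror circle.*

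*The cases $d=5,6$.* For small $u<0$ put
$$\ell_u=J-J(u)-\tfrac{10}3u^2\big(I-I(u)\big).$$
On the mirror $\ell_u'=20t(1-t)(t^2-u^2)$. The local minima are at $u$, $-u$ and $t_+$, and the last two values are positive. So $\ell_u\ge0$ on $S$, and its zeros form the orbit with parameter $u$. They are nondegenerate, since $\ell_u''(u)>0$ and $\partial\ell_u/\partial J\ne0$. For generic $u$, all equations of this orbit vanish on its slice by (∗). Proposition 3.1 applies.

*The case $d=7$.* A generic mirror point $u$ and $v_3$ have no common nonzero equation. For the modules $4$ and $5$ this is (∗). For the module $3$, the covariants vanishing at $u$ are the multiples of $(I-I(u))F_1$, which does not vanish at $v_3$. For $3'$, recall that $R_3=3\oplus3'\oplus4$ restricts bijectively to the odd functions on $Wv_3$. So the covariants vanishing at $v_3$ have a basis $F_5-aF_3$, $F_7-bF_3$, and (∗) applies to this basis.

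Now put
$$q=\frac{1-J}{1-I}=\frac{1+2t+3t^2+4t^3}{1+2t},$$
and let $\gamma$ be the minimum of $q-\kappa I$ on $[t_-,t_+]$. For $\kappa=7/3$, the values at $t=0$, $1$, $t_\pm$ and $\frac12$ are $1$, $1$, $\frac{77}{32}$ and $\frac{11}{24}$. So for $\kappa$ near $7/3$, a minimizer $u$ is an interior point with $q'(u)/I'(u)=\kappa$. Hence $u$ is generic for suitable $\kappa$. The form $1-J-(1-I)(\kappa I+\gamma)$ is nonnegative and vanishes at $u$ and $v_3$. So it is not in $\Sigma_{14}$.

*The case $d=8$.* The covariants vanishing at $v_3$ and at a generic $u$ span at most a line. For the trivial module and for $3$ and $3'$ there are none. The even functions on $Wv_3$ form the module $1\oplus4\oplus5$, and all of them are restrictions of quartics. So for the module $4$, the covariants vanishing at $v_3$ have a basis $F_6-aF_4$, $F_8-bF_4$, and (∗) applies. For the module $5$, the covariants vanishing at $u$ form a space of dimension at most $2$ by (∗). It contains $(I-I(u))F_2$, which does not vanish at $v_3$.

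So the elements of $\Sigma_{16}$ vanishing at both points lie on one ray. On the other hand, $\ell_u(1-I)$ vanishes only on these two orbits, and its zeros are nondegenerate. Vanishing to second order there imposes three conditions on the five-dimensional space $R_{16}^W$. Every small perturbation satisfying these conditions is nonnegative, so $\mathcal P\ne\Sigma$. ∎

### 5.2. The group $H_4$

Let $\rho$ be a root. The $60$ pairs of roots lie on a sextic, so $I$ has an extremum at $\rho$. Normalize $I$ to be a spherical harmonic with $I(\rho)=1$. Since $W_\rho=H_3$, the expansion of $I$ at $\rho$ is isotropic up to order $4$. Its second derivative along great circles is $-12\cdot14/3=-56$.

This determines $I$ on the circles fixed by the parabolic dihedral subgroups of orders $10$ and $6$. Measuring $\theta$ from a root, we get respectively
$$I=\frac{11+14\cos10\theta}{25},\qquad I=\frac{112s^2+154s-23}{243}\quad(s=\cos6\theta).\tag{5.1}$$
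Every point off these circles has $m\ge14$ by Lemma 2.4. It is therefore not critical, by Theorem 2.2(1). So the critical points of $I$ are the four orbits of vertices, with values
$$-\tfrac5{16}<c_1=-\tfrac{65}{243}<c_2=-\tfrac3{25}<1.$$
The minimum is attained at the vertex $v$ with stabilizer $A_3$.

We identify $S$ with $SU(2)$ and the roots with the binary icosahedral group. Its irreducible representations on which $-1$ acts nontrivially have dimensions $2,2,4,6$. Let $\chi_k$ be the irreducible character of $SU(2)$ of dimension $k+1$. All four of these representations occur in $\chi_1,\chi_3,\chi_5,\chi_7$.

*The cases $6\le d\le9$.* If $I+\frac5{16}\in\Sigma_{2d}$, then $v$ has a nonzero equation $F\in R_9$. On $R_{18}$ the uniform measure $\mu_S$ equals $(16\mu_v+5\mu_\rho)/21$. So $\mu_\rho(FF')=\frac{21}5\mu_S(FF')$ for all $F'\in R_9$.

It follows that $21/5$ is an eigenvalue of convolution on the binary icosahedral group with the reproducing kernel $\sum_{k=1,3,\dots,9}(k+1)\chi_k$ of $R_9$. But every such eigenvalue is an integer divided by $2$, $4$ or $6$. Hence $\mathcal P\ne\Sigma$.

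*The cases $d=10,11$.* The invariants of degrees $20$ and $22$ agree on $S$, so let $d=11$.

A form $F\in R_{11}$ that vanishes on two orbits with different values of $I$ also vanishes on the roots. Indeed, on $R_{18}$ the functional $\mu_\rho$ is a linear combination of the two orbit averages. So $\mu_\rho(FF')=0$ for all $F'\in R_7$, and $R_7$ restricts onto all odd functions on the roots.

Let $\varphi$ be the lower boundary function of the convex hull of $(I,|\nabla I|^2)(S)$. Then $\varphi(c)\ge144c^2$, with equality at the critical values. Suppose that $\mathcal P=\Sigma$.

Assume first that $\varphi$ agrees with an affine function $\ell$ on a subinterval of $(c_1,c_2)$. Then $|\nabla I|^2-\ell(I)$ is a sum of squares that vanishes on two orbits with different values of $I$. So it vanishes at $\rho$. By convexity, $\ell$ is the secant of the parabola through $c_2$ and $1$. This secant lies below the parabola on $(c_1,c_2)$, which is impossible.

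Hence for $c_1<c<c_2$ the point $(c,\varphi(c))$ is extreme. It is the image of a point $y_c$ at which a nonzero element of $\mathcal P=\Sigma$ vanishes. So $y_c$ has a nonzero equation and lies on one of the circles in (5.1). As $c<c_2$, the circle is of the second kind. Letting $c\to c_2$, we find a critical point with value $c_2$ on such a circle. But the critical values there are $1$, $c_1$ and $-\frac5{16}$. Hence $\mathcal P\ne\Sigma$.

*The cases $d=12,13,14$.* Fix $c\in(c_1,c_2)$. The slice $\{I=c\}$ is a smooth surface containing regular points, so $I_{20}$ is nonconstant on it. By (5.1), it meets the circles in exactly one orbit. So the minimum or the maximum of $I_{20}$ on the slice is attained at a point with $m\ge14$. Corollary 2.3(2) and Proposition 3.1 apply.

*The cases $d\ge15$.* Apply Proposition 3.5(a) at $v$ with $h=I+\frac5{16}$. The invariants $I,I_{20},I_{30}$ are local coordinates on $S/W_v$. Together with $1$ and $h^2$ they therefore span all invariant $4$-jets. This completes the proof of Theorem 5.1. ∎

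**Question 5.2.** For which reducible reflection groups and degrees does $\mathcal P_{2d}=\Sigma_{2d}$ hold?

## Appendix A

### A.1. Proof of Lemma 2.4

A simple reflection lowers the depth of a nonsimple positive root by one exactly when it lowers one of its coefficients [BH93]. In type $E$, depth therefore equals height.

*Type $E$.* The roots of height $k$ form an antichain, so they are a simple system of a parabolic subsystem $\Phi_k$ [Som05]. Their number is the number of degrees greater than $k$ [Hum90, §3.20]. This proves the assertions on $V_k$.

The bonds of $\Phi_k$ are the pairs of roots of height $k$ whose sum is a root. We write roots by their coefficients.

* In $E_6$, the roots of height $8$ are $111100+001111$ and $101110+010111$. So $\Phi_4=2A_2+A_1$. Also $\Phi_7=3A_1$ and $\Phi_8=2A_1$.
* In $E_7$, the roots of heights $14$ and $16$ are $1111111+0112210$ and $1122110+0112211$. So $\Phi_7=A_2+3A_1$ and $\Phi_8=A_2+2A_1$. Also $\Phi_9=4A_1$.
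* In $E_8$, the highest root is the sum of roots of heights $14$ and $15$, and $\Phi_{15}=4A_1$.

Each type in the lemma is a single conjugacy class of parabolic subgroups, except $3A_1$ in $E_7$. Both classes of that type are contained in $4A_1$.

*Type $F_4$.* Take the simple roots $e_2-e_3$, $e_3-e_4$, $e_4$ and $\frac12(1,-1,-1,-1)$. The orthogonal roots $e_1+e_4$ and $\frac12(1,1,1,-1)$ have depth $6$, by the descending chains
$$e_1+e_4,\quad e_1-e_4,\quad e_1-e_3,\quad e_1-e_2,\quad e_3+e_4,\quad e_3-e_4,$$
$$({+}{+}{+}{-}),\quad({+}{+}{-}{+}),\quad({+}{+}{-}{-}),\quad({+}{-}{+}{-}),\quad({+}{-}{-}{+}),\quad({+}{-}{-}{-}).$$

*Type $H_4$.* The simple reflections act on the coefficients $(a,b,c,d)$ by
$$a\mapsto\tau b-a,\qquad b\mapsto\tau a+c-b,\qquad c\mapsto b+d-c,\qquad d\mapsto c-d.$$
The roots $\gamma=(2\tau+1,\,3\tau+1,\,2\tau+1,\,\tau+1)$ and $\beta=(3\tau+1,\,3\tau+2,\,2\tau+1,\,\tau)$ are orthogonal. The reflections with indices $4,3,2,1,2,3,4,2,1,2,3,1,2$ successively lower $\gamma$ to $\alpha_1$. Those with indices $1,2,1$ lower $\beta$ to $s_4\gamma$. So the depths are $14$ and $16$. ∎

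### A.2. Inner products of gradients

**Lemma A.1.** *For each of the following triples $(a,b;l)$, the invariant $\langle\nabla I_a,\nabla I_b\rangle$ contains the monomial $I_l^{(a+b-2)/l}$ with nonzero coefficient.*

* $E_6$: $(5,5;8)$, $(5,6;9)$, $(8,12;9)$, $(5,9;12)$, $(6,8;12)$.
* $E_7$: $(8,14;10)$, $(6,8;12)$, $(8,8;14)$, $(8,12;18)$, $(10,10;18)$.
* $E_8$: $(8,12;18)$, $(12,14;24)$.

*Proof.* Let $wz=\zeta z$, where $w\in W$, $z\ne0$ and $\zeta$ is a primitive $l$-th root of unity. In each case $l$ divides only one degree, so all basic invariants except $I_l$ vanish at $z$. Moreover $w\nabla I_j(z)=\zeta^{j-1}\nabla I_j(z)$.

The eigenspaces for $\zeta^{a-1}$ and $\zeta^{b-1}$ are dual under the bilinear form. It therefore suffices to choose $w$ so that these eigenspaces are lines and both gradients are nonzero at $z$.

The numbers $8,9,12$ are regular for $E_6$, the numbers $14,18$ for $E_7$, and $24$ for $E_8$ [Spr74]. This means that $z$ can be chosen off all mirrors. The gradients at $z$ then form an eigenbasis. The eigenvalues are distinct, because the degrees are distinct modulo $l$.

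In the three remaining cases, the two eigenvalues are primitive $l$-th roots of unity, and they are simple for the elements $w$ below.

*$E_8$, $l=18$.* Take a Coxeter element of $E_7$. A root orthogonal to $z$ is orthogonal to the six Galois conjugate eigenlines, so $W_z$ has rank at most $2$. Hence $m(z)\ge14$, and Theorem 2.2(1) applies.

*$E_7$, $l=12$.* Take a Coxeter element of $E_6$. No root of $E_6$ is orthogonal to $z$. Every subsystem $A_2$ of $E_7$ contains a root of $E_6$, since $\langle\alpha,\omega_7\rangle\in\{0,\pm1\}$ for all roots $\alpha$. So $W_z$ has type $jA_1$ and $m(z)\ge8$.

*$E_7$, $l=10$.* Take the negative of a Coxeter element of $A_4$. The roots orthogonal to $z$ are those orthogonal to $A_4$, and they form a system $A_2$. So $m(z)\ge8$ and $\nabla I_8(z)\ne0$. The gradients at $z$ span the fixed space of $W_z$, which contains the $\zeta^3$-eigenline. The only degree with $j-1\equiv3\pmod{10}$ is $j=14$. Hence $\nabla I_{14}(z)\neq0$. ∎
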